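\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Powers with small commutator length\\ in free products and graph products of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How small can the commutator length of an $n$th power be, and which elements come close to the minimum? We extend Bereznyuk's formula for the minimum from free products to all graph products, and decide when a product of conjugate powers can be written with $k$ commutators and $l$ elliptic elements, for $2k+l\ge2$. In free products we find the growth rate of $\cl(g^n)$ for all elements near the minimum. It follows that the finite values of stable commutator length on elements of free products not conjugate into the factors are exactly the numbers $\frac14-\frac1{2M}$, $M=2,3,\dots$, and all real numbers from $\frac14$ on.
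\end{abstract}

\section{Introduction}

The commutator length $\cl(g)$ is the least number of commutators whose product is $g$; it is infinite if there is no such product. Culler~\cite{Cul} found that $\cl([a,b]^n)\le\fl{n/2}+1$ in every group. Duncan and Howie~\cite{DH} showed that no nontrivial $n$th power in a free group does better. Ivanov and Klyachko~\cite{IK} and Chen~\cite{Ch} extended this to elements of free products of torsion-free groups that are not conjugate into the factors.

Torsion lowers the minimum. If $N$ is the least order of a nonidentity element of a free product, then the least value of $\cl(g^n)$, for $g$ not conjugate into a factor, is $\fl{n/2}-\fl{n/N}+1$. The lower bound is due to Bereznyuk and Klyachko~\cite{BK}, and the upper bound to Bereznyuk~\cite{Ber}. We strengthen this result in three directions: to more groups, to a more general equation, and to individual elements.

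\begin{definition}\label{def:gp}
Let $\Gamma$ be a simple graph on a set $J$, not complete, and let $A_j$, $j\in J$, be nontrivial groups. Their \emph{graph product} $G$ is the quotient of their free product in which $A_j$ and $A_{j'}$ commute whenever $j$ and $j'$ are adjacent. For $K\subseteq J$, let $G_K$ be the subgroup generated by the $A_j$ with $j\in K$. An element is \emph{elliptic} if it is conjugate into $G_K$ for a clique $K$. Call $j$ \emph{noncentral} if it is not adjacent to some other vertex. Let $N(G)$ be the least order of a nonidentity element of a group $A_j$ with $j$ noncentral, and let $k(G,n)$ be the minimum of $\cl(g^n)$ over nonelliptic $g$.
\end{definition}

The number $N(G)$ is prime or infinite, and we put $n/\infty=0$. Free products are the case where $\Gamma$ has no edges.

\begin{theorem}\label{th:k}
For every such graph product $G$ and every $n\ge1$,
\[k(G,n)=\fl{\frac n2}-\fl{\frac n{N(G)}}+1.\]
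\end{theorem}

This is a special case of a result on the equation
\begin{equation}\label{eq:main}
c_1\cdots c_k\,d_1\cdots d_l=u_1^{n_1}\cdots u_m^{n_m}.
\end{equation}
Here the $c_i$ are commutators, the $d_i$ are elliptic, the $u_i$ are conjugate to one nonelliptic element $g$, and $m,n_i\ge1$. With $n=n_1+\dots+n_m$, we call $(k,l,m,n)$ the \emph{type} of a solution and
\[e=n-m+2-2k-l\]
its \emph{excess}. The full form of the main theorem of~\cite{BK}, rewritten in this notation, shows that in a free product with $N(G)=N$
\begin{equation}\label{eq:ineq}
e\le2\fl{\frac nN}\qquad\text{and}\qquad Ne+l\le2n.
\end{equation}
For $N=\infty$ we read \eqref{eq:ineq} as $e\le0$. By~\cite{Ber}, these inequalities are sharp when $l=0$ and $m=1$. In general exactly one more restriction is needed.

\begin{theorem}\label{th:types}
Let $G$ be a graph product as in Definition~\ref{def:gp}, and let $N=N(G)$. Let $n\ge m\ge1$, $k,l\ge0$ and $2k+l\ge2$. Equation~\eqref{eq:main} has a solution of type $(k,l,m,n)$ if and only if \eqref{eq:ineq} holds and we are not in the exceptional case
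\[l=1,\qquad N<\infty,\qquad Ne=2n-2.\]
\end{theorem}

For example, in $\Z/3*\Z$ the fourth power of a nonelliptic element is never a commutator times an elliptic element, although \eqref{eq:ineq} allows this. The assumption $2k+l\ge2$ cannot be dropped, and the individual exponents $n_i$ cannot always be prescribed; see Remarks~\ref{rem:small} and~\ref{rem:exp}.

The inequalities come from a statement about trees. Following Chen and Heuer~\cite{CH}, a subgroup $C\le H$ is \emph{$N$-relatively torsion-free} if $ah_1ah_2\cdots ah_d\ne1$ whenever $1\le d<N$, $a\in H\setminus C$ and $h_i\in C$. For an action on a tree, elliptic means fixing a vertex.

\begin{theorem}\label{th:tree}
Let $2\le N\le\infty$. Let $G$ act on a tree without inversions, with each edge stabilizer $N$-relatively torsion-free in the stabilizers of its endpoints. Then every solution of \eqref{eq:main} satisfies \eqref{eq:ineq}. In particular, $\cl(g^n)\ge\fl{n/2}-\fl{n/N}+1$ for nonelliptic $g$.
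\end{theorem}

Recall that the stable commutator length is $\scl(g)=\inf_n\cl(g^n)/n$. Under the same hypothesis Chen and Heuer~\cite{CH} proved $\scl(g)\ge\frac12-\frac1N$, and they deduced the same bound in graph products. Their result gives $2\cl(g^n)-1\ge n-2n/N$. This is one commutator short of Theorem~\ref{th:tree} when $n$ is even and the fractional part of $n/N$ is at least $\frac12$.

We now return to free products. There the torsion term $2n/N$ can be halved for all elements except those of an explicit form.

\begin{definition}
Let $\theta(g)$ be the supremum of the numbers
\[\frac1s\sum_{i=0}^s\frac1{\ord(x_i)}\]
over all $s\ge1$ and all factorizations $g^s=x_0x_1\cdots x_s$ into nonidentity elements of finite order. If there are no such factorizations, put $\theta(g)=0$.
\end{definition}

\begin{theorem}\label{th:theta}
Let $G$ be a free product, $N=N(G)$, and let $g$ be nonelliptic. Every solution of \eqref{eq:main} with this $g$ satisfies $e\le n\max\{\theta(g),1/N\}$. In particular,
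\[\cl(g^n)\ge\frac{n+1}2-\frac n2\max\Bigl\{\theta(g),\frac1N\Bigr\}.\]
If $\theta(g)>1/N$, then the supremum defining $\theta(g)$ is attained and $\scl(g)=\frac12(1-\theta(g))$. Otherwise $\scl(g)\ge\frac12-\frac1{2N}$.
\end{theorem}

\begin{corollary}\label{cor:min}
Let $G$ be a free product with $N=N(G)<\infty$, and let $n\ge3N(N+1)$. If $g$ is nonelliptic and $\cl(g^n)=k(G,n)$, then $g$ is a product of two elements of order $N$.
\end{corollary}

Clay, Forester and Louwsma~\cite{CFL} proved that a nonelliptic element of a free product has $\scl(g)=0$ or $\scl(g)\ge\frac1{12}$. Strietelmeier~\cite{Str} recently described the words with $\scl(g)=\frac1{12}$ and brought up the question of a second gap. Theorem~\ref{th:theta} yields all the gaps.

\begin{theorem}\label{th:spec}
The set of values of $\scl$ on nonelliptic elements of free products of groups is
\[\Bigl\{\frac14-\frac1{2M}\Bigm|M=2,3,\dots\Bigr\}\cup\Bigl[\frac14,\infty\Bigr]
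=\Bigl\{0,\frac1{12},\frac18,\frac3{20},\frac16,\dots\Bigr\}\cup\Bigl[\frac14,\infty\Bigr].\]
\end{theorem}

The proofs use diagrams on surfaces, a version of Howie diagrams~\cite{How} close to the normal form in~\cite{CH}. Counting the turns of such a diagram is an idea of Chen~\cite{Ch}. Our constant disks correspond to the complete collisions of~\cite{IK,BK}, and the division of a period into two halves is taken from~\cite{BK}. In place of the cluster lemma of~\cite{BK} we use a count of winding numbers, which also describes the extremal diagrams.

Diagrams are defined in Section~\ref{s:diag} and estimated in Section~\ref{s:est}. Section~\ref{s:poly} checks the hypotheses of these estimates in graph products. Solutions are constructed in Section~\ref{s:constr}, and the theorems are proved in Section~\ref{s:proofs}.

\section{Diagrams and products of commutators}\label{s:diag}

In this section and the next, $G$ acts on a tree $T$ without inversions and a solution of \eqref{eq:main} is given. The element $g$ translates an axis with consecutive vertices $v_i$, $i\in\Z$, so that $gv_i=v_{i+L}$ for some $L\ge1$. A \emph{passage of type} $i\in\Z/L\Z$ is a $G$-translate of the oriented path from the midpoint of $[v_{i-1},v_i]$ through $v_i$ to the midpoint of $[v_i,v_{i+1}]$.

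Let $S$ be a compact connected oriented surface of genus $k$ whose boundary consists of $m$ \emph{main circles} and $l$ \emph{holes}. Thus $e=n+\chi(S)$. The solution gives a homomorphism $\pi_1S\to G$ taking the main circles to conjugates of the $g^{n_i}$ and the holes to elliptic elements. Define an equivariant map from the universal cover of $S$ to $T$ as follows. Send each lift of a main circle homeomorphically onto the corresponding translate of the axis, and each lift of a hole to a vertex. Since $T$ is contractible, this extends equivariantly, and we take the extension transverse to the midpoints of edges.

The preimage of the midpoints projects to finitely many disjoint arcs and closed curves in $S$. We ignore the closed curves. The surface with the arcs is the \emph{diagram}; let $E$ be the number of arcs. Their endpoints divide the main circles into \emph{corners}. The identification with the axis gives each corner a \emph{label} $i\in\Z/L\Z$, and the lifts of the corner map to passages of type $i$. Labels increase by one along the main circles, and each label occurs $n$ times. Hence $2E=nL$.

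Cutting along the arcs divides $S$ into \emph{regions}. The boundary of a region consists of holes and of at least one \emph{cycle}, in which corners alternate with sides of arcs. The \emph{degree} of a cycle or region is the number of its corners. A side of an arc that leads from a corner labeled $i$ to a corner labeled $j$ is a \emph{turn} $(i,j)$. The other side of that arc is the \emph{opposite} turn $(j-1,i+1)$. A cycle is \emph{constant} if all its labels are equal. A \emph{constant disk} is a disk region bounded by a constant cycle.

\begin{definition}
Let a group act on a set. A \emph{$d$-gon} is a cyclic sequence of points $x_1,\dots,x_d$ with $x_1\ne x_2$ such that all pairs $(x_t,x_{t+1})$ lie in one orbit. A \emph{transitive triangle} is a triple $x_1,x_2,x_3$ with $x_1\ne x_2$ such that $(x_1,x_2)$, $(x_2,x_3)$ and $(x_1,x_3)$ lie in one orbit. The set is \emph{$N$-tame} if it contains no transitive triangles, no $d$-gons with $d<N$, and, when $N$ is finite and odd, no $(N+1)$-gons.
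\end{definition}

The \emph{link} of a vertex $v$ of $T$ is the set of edges at $v$, with the action of the stabilizer of $v$.

\begin{lemma}\label{l:local}
There are no turns $(i,i+1)$. If a disk has labels $i_1,\dots,i_d$ in cyclic order, then there are edges $\varepsilon_1,\dots,\varepsilon_d$ at a vertex of $T$ such that the passage from $\varepsilon_t$ to $\varepsilon_{t+1}$ has type $i_t$ for all $t\in\Z/d\Z$. In particular, a constant disk of degree $d$ gives a $d$-gon in a link.
\end{lemma}

\begin{proof}
Lift a turn $(i,j)$ together with its two corners. The lifted arc maps to the midpoint of an edge $\varepsilon$. By transversality, the side in question maps towards one endpoint $v$ of $\varepsilon$. So the first corner leaves $v$ along $\varepsilon$, and the second enters $v$ along $\varepsilon$. If $j=i+1$, then both orientations of $\varepsilon$ are translates of $[v_i,v_{i+1}]$, which gives an inversion. The boundary of a disk lifts to a closed curve, and the other assertions follow.
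\end{proof}

\section{Estimates for diagrams}\label{s:est}

The \emph{length} of a turn $(i,j)$ is the integer $\delta\equiv i-j\pmod L$ with $0\le\delta\le L-2$; it exists by Lemma~\ref{l:local}. The \emph{center} of the turn is $z=i-\delta/2\in\R/L\Z$. The opposite turn has length $L-2-\delta$ and center $z+L/2$.

The \emph{winding number} $\omega(C)$ of a cycle $C$ is the sum of the lengths of its turns divided by $L$. It is an integer, $0\le\omega(C)<\deg C$, and it vanishes exactly when $C$ is constant. For a region $R$, let $\omega(R)$ be the sum over its cycles. The lengths of all turns add up to $E(L-2)=(E-n)L$. Also $\sum\deg R=2E$ and $\chi(S)=\sum\chi(R)-E$. Therefore
\begin{equation}\label{eq:id}
\sum_R\omega(R)=E-n,\qquad\sum_R\bigl(\deg R-2\omega(R)\bigr)=2n,\qquad e=\sum_R\bigl(\chi(R)-\omega(R)\bigr).
\end{equation}
Let $X$ be the number of constant disks. For every other region put $\kappa(R)=\omega(R)-\chi(R)\ge0$, and let $W$ be the sum of these numbers. Then $e=X-W$.

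\begin{lemma}\label{l:ineq}
If no link contains a $d$-gon with $d<N$, then \eqref{eq:ineq} holds.
\end{lemma}

\begin{proof}
Constant disks have degree at least $N$. If $N=\infty$, then $X=0$ and $e\le0$. Let $N$ be finite. For a region $R$ with $l(R)$ holes define the \emph{slack}
\[\sigma(R)=\deg R+(N-2)\omega(R)-N\chi(R)-l(R).\]
By \eqref{eq:id},
\begin{equation}\label{eq:slack}
\sum_R\sigma(R)=2n-Ne-l.
\end{equation}
Every slack is nonnegative:
\begin{itemize}
\item for a constant disk, $\sigma(R)=\deg R-N$;
\item for any other disk, $\sigma(R)=(\deg R-2)+(N-2)(\omega(R)-1)$;
\item for a region that has no holes and is not a disk, $\sigma(R)\ge\deg R$;
\item if $l(R)\ge1$, then $\chi(R)\le1-l(R)$, so $\sigma(R)\ge(\deg R-1)+(N-1)(l(R)-1)$.
\end{itemize}
This proves the second inequality.

Put $q=\fl{n/N}$ and suppose that $e\ge2q+1$, that is, $X\ge2q+1+W$. A region other than a constant disk has $\deg R-2\omega(R)\ge1-\omega(R)\ge-\kappa(R)$. So \eqref{eq:id} gives
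\[2Nq+2N-2\ge2n\ge NX-W\ge N(2q+1)+(N-1)W.\]
Hence $W=0$. Every nonconstant cycle then has winding number $1$, and by \eqref{eq:id} there are $E-n$ such cycles.

Let $I$ be a half-open arc of length $L/2$ in $\R/L\Z$. Of two opposite turns exactly one has its center in $I$, so $E$ turns have their centers in $I$. Consider a nonconstant cycle with turns of lengths $\delta_t$, so that $\sum\delta_t=L$. The centers of its turns go once around the circle, in steps $(\delta_t+\delta_{t+1})/2\le L/2$. Thus at least one of them lies in $I$. Consequently at most $n$ turns of constant cycles have their centers in $I$.

A turn $(i,i)$ has center $i$, so at most $q$ constant disks have their label in $I$. The same holds for the complement of $I$. Hence $e=X\le2q$, a contradiction.
\end{proof}

Call a disk \emph{plain} if it has degree $2$ and winding number $1$. The lengths of its two turns add up to $L$, and their centers differ by $L/2$. Suppose we leave a region through a turn with center $z$ and length $\delta$. We enter the next region through a turn with center $z+L/2$ and length $L-2-\delta$. If that region is plain, we leave it through its other turn, which has center $z$ and length $\delta+2$. Since the lengths grow, we eventually reach a region that is not plain. The resulting path is a \emph{strand}.

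\begin{lemma}\label{l:exc}
Let $N\ge3$ be odd and let all links be $N$-tame. If $l=1$, then $Ne\ne2n-2$.
\end{lemma}

\begin{proof}
Suppose that $l=1$ and $Ne=2n-2$. By \eqref{eq:slack}, the slacks add up to $1$. This has the following consequences.
\begin{itemize}
\item A region without holes is a disk. Otherwise it has two cycles or negative Euler characteristic, and its slack is at least $2$.
\item A constant disk has degree $N$ or $N+1$, and tameness excludes $N+1$.
\item Any other disk has winding number $1$ and degree $2$ or $3$.
\item The region with the hole is an annulus whose cycle is constant of degree $1$ or $2$. Let $i_0$ be its label.
\end{itemize}
So either the annulus has degree $2$ and all nonconstant disks are plain, or the annulus has degree $1$ and all nonconstant disks are plain except for one disk $R_0$ of degree $3$.

For each $z$, equally many turns have center $z$ and center $z+L/2$. The same is true among the turns of plain disks, and constant disks contribute multiples of $N$. Hence:
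\begin{itemize}
\item[$(*)$] among the turns of the annulus and of $R_0$, the numbers of turns with center $z$ and with center $z+L/2$ are congruent modulo $N$.
\end{itemize}
In the first alternative this says that $2\equiv0\pmod N$, which is false. So $R_0$ exists.

If all three turns of $R_0$ have positive length, then their centers are pairwise distinct modulo $L/2$. One of them differs from $i_0$ modulo $L/2$, contrary to $(*)$. Thus $R_0$ has labels $j,j,j'$ with $j\ne j'$. Let $\delta$ and $z$ be the length and the center of its turn $(j,j')$. Its turn $(j',j)$ has length $L-\delta$ and center $z+L/2$, and its turn $(j,j)$ has center $j\not\equiv z\pmod{L/2}$. By $(*)$ we have $i_0\equiv j\pmod{L/2}$.

Follow the strand that leaves $R_0$ through $(j,j')$. It ends at a turn with center $z+L/2$ and length less than $L-\delta$. This turn belongs neither to $R_0$ nor to the annulus. So it belongs to a constant disk, whose label is $i=z+L/2$.

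The $N$ strands leaving this disk end at distinct turns with center $z$, and $R_0$ has only one such turn. Hence one of them ends at a constant cycle. That strand passes through plain disks containing the turns $(i+s,i-s)$ for all integers $0<s<L/2$. One of these turns is $(j',j)$, because $(j',j)$ has center $i$ and positive length.

We have found a plain disk with labels $j,j'$. By Lemma~\ref{l:local}, the reverse of a passage of type $j'$ has type $j$. Apply Lemma~\ref{l:local} to $R_0$. We get edges $\varepsilon_1,\varepsilon_2,\varepsilon_3$ at one vertex such that the passages from $\varepsilon_1$ to $\varepsilon_2$, from $\varepsilon_2$ to $\varepsilon_3$ and from $\varepsilon_1$ to $\varepsilon_3$ all have type $j$. This is a transitive triangle, a contradiction.
\end{proof}

For the last estimate let $G=A*B$ act on its Bass--Serre tree, and let $g=g_1\cdots g_L$ be cyclically reduced. The edges of the tree are the elements of $G$, and a passage of type $i$ leads from an edge $h$ to the edge $hg_i$. Write the letter $g_i$ at each corner labeled $i$. By Lemma~\ref{l:local}, the product of the letters around every disk is $1$.

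\begin{lemma}\label{l:theta}
In this situation $e\le n\max\{\theta(g),1/N\}$, where $N=N(G)$.
\end{lemma}

\begin{proof}
Form the graph whose vertices are the regions and whose edges are the arcs. Replace each constant disk of degree $d$ and label $i$ by $d$ vertices of degree one, one for each of its turns. Call them \emph{tips}. Give each of them one corner labeled $i$ and the weight $1/d$. Since $g_i^d=1$, this weight is at most $1/\ord(g_i)\le1/N$.

Let $P$ be a component of the new graph, with $E_P$ edges, $\lambda_P$ tips and $V_P$ other vertices. Let $W_P$ be the sum of $\kappa(R)$ over these other vertices, and let $e_P$ be the total weight of the tips minus $W_P$. Then $\sum_Pe_P=X-W=e$.

At each vertex, as many turns begin with the label $i$ as end with it. A turn begins with $i$ exactly when the opposite turn ends with $i+1$. Hence the number $n_P\ge1$ of turns of $P$ beginning with $i$ does not depend on $i$, and $\sum_Pn_P=n$. It suffices to show that $e_P\le n_P\max\{\theta(g),1/N\}$.

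As in \eqref{eq:id}, we have $\sum_{R\in P}\omega(R)=E_P-n_P$. Since $P$ is connected,
\begin{equation}\label{eq:tips}
\lambda_P\le E_P+1-V_P=n_P+1+\sum_{R\in P}\bigl(\omega(R)-1\bigr)\le n_P+1+W_P.
\end{equation}
If $W_P\ge1$, then $e_P\le(n_P+1+W_P)/N-W_P\le n_P/N$, because $N\ge2$. If $\lambda_P\le n_P$, then again $e_P\le n_P/N$.

In the remaining case $W_P=0$ and $\lambda_P=n_P+1$, so both inequalities in \eqref{eq:tips} are equalities. Thus $P$ is a tree and all its regions are disks. The cyclic orders of their turns make $P$ a plane tree with a letter at each corner. Labels increase by one as we walk around this tree, so its boundary word is a cyclic shift of $g^{n_P}$.

The boundary word of a plane tree is a product of conjugates of the products of letters at its vertices, one for each vertex. This follows by induction: delete a vertex of degree one and multiply the letters at the two neighboring corners. In our tree the product is $1$ at every vertex that is not a tip. So $g^{n_P}$ is a product of conjugates of the letters at the $n_P+1$ tips. These letters have finite order, and hence $e_P\le n_P\theta(g)$.
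\end{proof}

\section{Polygons in graph products}\label{s:poly}

The assertions of this section about $d$-gons with $d<N$ go back to~\cite{CH}. We also need to exclude $(N+1)$-gons and transitive triangles, so we give a complete argument.

\begin{lemma}\label{l:mid}
Let a group act on a tree without inversions. If all links are $N$-tame, then so is the set of vertices.
\end{lemma}

\begin{proof}
Subdivide every edge once. The link of a new vertex has two points and trivial action, so it is $N$-tame. The midpoint between any two old vertices is now a vertex.

The three points of a transitive triangle are at equal distances from each other. Hence the three midpoints coincide, and the edges leading from this vertex towards the three points form a transitive triangle in its link.

Let $x_1,\dots,x_d$ be a $d$-gon. Its sides $[x_t,x_{t+1}]$ have a common length $2\rho$. Let $o_t$ be the midpoint of the $t$th side, and let $\alpha_t$ and $\beta_t$ be the edges leading from $o_t$ towards $x_t$ and $x_{t+1}$. All triples $(\alpha_t,o_t,\beta_t)$ lie in one orbit. Both $o_t$ and $o_{t+1}$ are at distance $\rho$ from $x_{t+1}$. Therefore, if $o_t=o_{t+1}$, then $\beta_t=\alpha_{t+1}$; otherwise the geodesic $[o_t,o_{t+1}]$ begins with $\beta_t$ and ends with $\alpha_{t+1}$.

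If all $o_t$ coincide, then $\alpha_1,\dots,\alpha_d$ is a $d$-gon in a link. Otherwise the geodesics $[o_t,o_{t+1}]$ form a nontrivial closed path in a tree, which must backtrack. So there is a maximal run $o_s=\dots=o_t$ with $\alpha_s=\beta_t$. Then $\alpha_s,\dots,\alpha_t$ is a $d'$-gon in a link, with $d'<d$. Moreover $d'\ne d-1$: in that case both ends of the remaining side would be at distance $\rho$ from $o_s$, and its midpoint would also be $o_s$.

Thus some link contains a $d'$-gon with $d'=d$ or $d'\le d-2$. The lemma follows.
\end{proof}

Now let $G$ be a graph product and $N=N(G)$. If $j,j'\in K$ are distinct and not adjacent, then
\begin{equation}\label{eq:split}
G_K=G_{K\setminus\{j\}}*_{G_{K\setminus\{j,j'\}}}G_{K\setminus\{j'\}}.
\end{equation}

\begin{lemma}\label{l:gp}
If $K\subseteq J$ is finite and $j\in K$ is noncentral in $\Gamma$, then the $G_K$-set $G_K/G_{K\setminus\{j\}}$ is $N$-tame. Consequently all links in the Bass--Serre tree of \eqref{eq:split} are $N$-tame.
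\end{lemma}

\begin{proof}
We use induction on $|K|$. Suppose that $j$ is adjacent to all other vertices of $K$. Then the set is $A_j$, with the action by left translations. A transitive triangle gives $a\in A_j\setminus\{1\}$ with $a^2=a$, which is impossible. A $d$-gon gives $a\ne1$ with $a^d=1$, so $d\ge N$. If $N$ is odd and $d=N+1$, then $a$ has the even order $N+1$. Then $A_j$ contains an involution, which is also impossible.

Otherwise choose $j'\in K\setminus\{j\}$ not adjacent to $j$; it is noncentral as well. The links in the tree of \eqref{eq:split} are $G_{K\setminus\{j\}}/G_{K\setminus\{j,j'\}}$ and $G_{K\setminus\{j'\}}/G_{K\setminus\{j,j'\}}$. They are $N$-tame by induction. The set $G_K/G_{K\setminus\{j\}}$ is an orbit of vertices of this tree, so Lemma~\ref{l:mid} applies.
\end{proof}

\section{Diagrams for powers of $xy$}\label{s:constr}

We use the following case of a theorem of Edmonds, Kulkarni and Stong~\cite[Proposition~5.2]{EKS}. Write $|\alpha|$ for the number of parts of a partition $\alpha$. If $\alpha$ and $\beta$ are partitions of $n$ and $|\alpha|+|\beta|=n+1-2h$ with an integer $h\ge0$, then there are permutations of cycle types $\alpha$ and $\beta$ whose product is an $n$-cycle. Equivalently, a closed oriented surface of genus $h$ carries a bipartite map with one face, whose white vertices have degrees $\alpha_i$ and whose black vertices have degrees $\beta_i$.

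\begin{lemma}\label{l:constr}
Let $\alpha$ and $\beta$ be partitions of $n$, and let $h\ge0$ and $m\ge1$ be integers with $|\alpha|+|\beta|+m=n+2-2h$. Let $x$ and $y$ be elements of a group. Then there are positive integers $n_1,\dots,n_m$ with sum $n$ and conjugates $u_i$ of $xy$ such that $u_1^{n_1}\cdots u_m^{n_m}$ is a product of $h$ commutators and of conjugates of the elements $x^{\alpha_i}$ and $y^{\beta_i}$, one for each part.
\end{lemma}

\begin{proof}
Put $n'=n-m+1=|\alpha|+|\beta|-1+2h\ge\max\{|\alpha|,|\beta|\}$. Decrease the parts of $\alpha$ and $\beta$, keeping them positive, to get partitions of $n'$. Take a one-face map of genus $h$ with these degrees. Restore the original degrees by attaching $m-1$ loose half-edges to white vertices and $m-1$ to black vertices.

All loose half-edges lie in one face. Two of them that are consecutive along this face have different colors; join them. This cuts off a face containing no loose half-edges, and the others remain in one face. After $m-1$ steps we have a map of genus $h$ with degrees $\alpha,\beta$ and with $m$ faces.

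Remove a small disk around each vertex and inside each face. The result is an $n$-sheeted covering of a pair of pants. Map the fundamental group of the pants to our group so that its boundary loops go to $x$, $y$ and $(xy)^{-1}$. The boundary loops of the covering go to conjugates of $x^{\alpha_i}$, $y^{\beta_i}$ and $(xy)^{-n_i}$. The standard relation in its fundamental group gives the required equality.
\end{proof}

\section{Proofs of the theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{th:tree}]
Suppose that the link of a vertex with stabilizer $H$ contains a $d$-gon. Its edges lie in one $H$-orbit, which we identify with $H/C$. The consecutive pairs are $(h_tC,h_taC)$ for some $a\notin C$ and $h_t\in H$. Then $h_t^{-1}h_{t+1}\in aC$ for all $t\in\Z/d\Z$, and the product of these $d$ elements is $1$. Hence $d\ge N$, and Lemma~\ref{l:ineq} gives \eqref{eq:ineq}. For $l=0$ and $m=1$, the inequality $e\le2\fl{n/N}$ is equivalent to $k\ge\fl{n/2}-\fl{n/N}+1$.
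\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:types}]
\emph{Necessity.} Take a solution. Let $K$ be a finite set of least size such that $g$ is conjugate into $G_K$; we may assume that $g\in G_K$. The retraction $G\to G_K$ that kills the other vertex groups gives a solution of the same type in $G_K$. Since $g$ is not elliptic, $K$ contains distinct nonadjacent vertices $j,j'$.

Consider the tree of \eqref{eq:split}. By the minimality of $K$, the element $g$ fixes no vertex. Each $d_i$ fixes a vertex, because a clique omits $j$ or $j'$. By Lemma~\ref{l:gp}, all links are $N$-tame. Lemma~\ref{l:ineq} gives \eqref{eq:ineq}, and Lemma~\ref{l:exc} excludes the exceptional case for odd $N$. For $N=2$ the exceptional case means that $l=1$ and $2k+m=2$, contrary to $2k+l\ge2$.

\emph{Sufficiency.} Choose distinct nonadjacent $j,j'$, an element $a\in A_j$ of order $N$, and $b\in A_{j'}\setminus\{1\}$. We apply Lemma~\ref{l:constr} with
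\[x=a^{-1},\qquad y=b^{-1}a^sb,\]
where $a^s\ne1$; we take $s=1$ unless stated otherwise. The element $g=xy$ is not elliptic, as the retraction onto $A_j*A_{j'}$ shows. Parts equal to $N$ contribute trivial factors. Put $q=\fl{n/N}$, agree that $\infty\cdot0=0$, and write $N^f$ for $f$ parts equal to $N$. Note that $k$ and $l$ can always be increased by inserting trivial factors.

\medskip\noindent\textbf{Case 1: $l=0$.} Here $k\ge1$, and we use only the condition $e\le2q$. For $m=1$ we can quote \cite[Corollary~1]{Ber}, which says that $\cl([a,b]^n)\le\fl{n/2}-q+1$. If $m\ge2$ and $e$ is odd, then the type $(k,0,m-1,n)$ has even excess $e+1\le2q$. A solution of that type has an exponent greater than $1$, and we split that power in two. So we may assume that $e$ is even. If $e<0$, then $k\ge2$ and we decrease $k$.

Thus let $e=2f$ with $0\le f\le q$, and put $r=n-Nf$. If $r=0$, take $\alpha=\beta=(N^f)$ and $h=k$. If $r>0$, take $\alpha=\beta=(N^f,r)$ and $h=k-1$. In the latter case the remaining factors are conjugates of $a^{-r}$ and $a^r$, whose product is one more commutator.

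\medskip\noindent\textbf{Case 2: $l=1$.} Again $k\ge1$. If $e<2q$, then Case~1 gives a solution with $d_1=1$. Let $e=2q$ and $r=n-Nq$. If $N$ is finite, then $2r=2n-Ne$ is positive and is not $2$. If $N=\infty$, then $r=n=2k+m-1$. In both cases $2\le r<N$, so $a^r\ne1$. Take
\[s=r,\qquad\alpha=(N^q,r),\qquad\beta=(N^q,1,r-1),\qquad h=k-1.\]
The conjugates of $x^r=a^{-r}$ and of $y$ multiply to a commutator, and the conjugate of $y^{r-1}$ is $d_1$.

\medskip\noindent\textbf{Case 3: $l\ge2$.} First note that every type with $e\le0$ satisfies the conditions of the theorem. Indeed, $Ne+l\le e+l\le n+1\le2n$, and the exceptional case would require $n=m=l=1$ and $e=0$, whereas then $e=1-2k$ is odd. If $e<0$, then $2k+l\ge3$, so we may decrease $l$ by one and use induction.

Let $e\ge0$. Put $f=\lceil e/2\rceil\le q$ and $f'=\fl{e/2}$. The numbers $n-Nf$ and $n-Nf'$ are nonnegative, and their sum is $2n-Ne\ge l\ge2$. So they can be split into exactly $l$ positive parts in total. Append these parts to $(N^f)$ and $(N^{f'})$ respectively to get $\alpha$ and $\beta$, and take $h=k$.
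\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:k}]
A nonelliptic element has infinite order, since we saw that it fixes no vertex of a suitable tree. So $k(G,n)\ge1$. Now apply Theorem~\ref{th:types} with $l=0$ and $m=1$. In this case \eqref{eq:ineq} reduces to $k\ge\fl{n/2}-\fl{n/N}+1$, and the right side is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:theta}]
Let $A$ be a factor that occurs in the cyclically reduced form of $g$, and let $B$ be the free product of the other factors. In $G=A*B$ the element $g$ is still nonelliptic and the $d_i$ are still elliptic. Lemma~\ref{l:theta} gives the bound on $e$. Taking $l=0$ and $m=1$ gives the bound on $\cl(g^n)$, and hence
\[\scl(g)\ge\tfrac12\bigl(1-\max\{\theta(g),1/N\}\bigr).\]

Let $g^s=x_0\cdots x_s$ with $\ord(x_i)=p_i$, $2\le p_i<\infty$. The disk with $s+1$ cone points of orders $p_i$ has orbifold Euler characteristic $\sum1/p_i-s\le0$. Its fundamental group maps to $G$, with the boundary going to $g^s$. The kernel of its abelianization defines a covering surface $\Sigma$ of degree $D=\prod p_i$. The boundary circles of $\Sigma$ represent positive powers of $g$ with total exponent $Ds$. By the description of $\scl$ through surfaces \cite[Proposition~2.10]{Cal},
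\[\scl(g)\le\frac{-\chi(\Sigma)}{2Ds}=\frac12\Bigl(1-\frac1s\sum\frac1{p_i}\Bigr).\]
Hence $\scl(g)=\frac12(1-\theta(g))$ when $\theta(g)>1/N$.

Finally, suppose that $\frac1s\sum1/p_i\ge1/N+\eta$ with $\eta>0$. All $p_i$ are at least $N$, so $s\eta\le1/p_i\le1/N$ for every $i$. Only finitely many tuples $(p_0,\dots,p_s)$ satisfy this. Therefore the supremum is attained whenever it exceeds $1/N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
Suppose that $g$ is not a product of two elements of order $N$. Factorizations with $s=1$ contribute at most $\frac1N+\frac1{N+1}$ to $\theta(g)$. Those with $s\ge2$ contribute at most $\frac3{2N}$, which is smaller. The equality $\cl(g^n)=k(G,n)$ gives a solution with $e\ge2\fl{n/N}-1>2n/N-3$. By Theorem~\ref{th:theta}, $2n/N-3<n/N+n/(N+1)$. This means that $n<3N(N+1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spec}]
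Let $\scl(g)<\frac14$. Since $N\ge2$, Theorem~\ref{th:theta} gives $\scl(g)=\frac12(1-\theta(g))$ and orders $p_0,\dots,p_s$ such that
\[\frac12<\theta(g)=\frac1s\sum_{i=0}^s\frac1{p_i}=\frac12+\frac1s\Bigl(\frac12-\Delta\Bigr),\qquad\text{where }\Delta=\sum_{i=0}^s\Bigl(\frac12-\frac1{p_i}\Bigr).\]
Each $p_i>2$ contributes at least $\frac16$ to $\Delta<\frac12$, so there are at most two such orders. If there is at most one, then $\frac12-\Delta=1/\max p_i$. If there are two, then they are $(3,3)$, $(3,4)$ or $(3,5)$, and $\frac12-\Delta$ is $\frac16$, $\frac1{12}$ or $\frac1{30}$. In every case $\theta(g)=\frac12+\frac1M$ with an integer $M\ge2$, so $\scl(g)=\frac14-\frac1{2M}$.

The remaining assertion, that all the listed values occur, follows from standard facts. Let $g=ab\in\Z/2*\Z/M$, where $a$ and $b$ generate the factors. Theorem~\ref{th:theta} gives $\scl(g)\le\frac14-\frac1{2M}$. In any diagram for $g^n$ there are at most $n/2$ constant disks with the letter $a$ and at most $n/M$ with the letter $b$. So $e\le X\le n/2+n/M$, which gives the reverse inequality.

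Now let $G=\Z/2*B$, let $a$ generate $\Z/2$, and let $b\in B$ have infinite order. The subgroup $H=aBa*B$ has index $2$, and the loop $ab$ has a single lift to the corresponding double cover, namely $(aba)b$. The index formula \cite[Corollary~2.81]{Cal} and the product formula \cite[Theorem~2.93]{Cal} give, respectively,
\[2\scl_G(ab)=\scl_H(aba\cdot b)=2\scl_B(b)+\tfrac12.\]
Let $B$ be the group of increasing homeomorphisms of $\R$ that commute with integer translations. It is torsion-free, and $\scl_B$ is half the absolute value of the rotation number \cite[Theorem~2.43]{Cal}. Thus every real number from $\frac14$ on occurs. The value $\infty$ occurs for $B=\Z$.
\end{proof}

We finish with the two limitations of Theorem~\ref{th:types}.

\begin{remark}\label{rem:small}
For $2k+l\le1$ the answer is not determined by $N(G)$. Take $k=0$, $l\le1$ and $m=n=3$. In $\Z/2*\Z/2$ a product of three conjugates of a nonelliptic element $g$ is $g^{\pm1}$ or $g^{\pm3}$, so there is no solution. In $\Z/2*\Z/3$ there is one, by Lemma~\ref{l:constr} with $x,y$ of order $3$, $\alpha=\beta=(3)$ and $h=0$.
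\end{remark}

\begin{remark}\label{rem:exp}
Let $N(G)=3$. The type $(1,0,2,6)$ occurs by Theorem~\ref{th:types}, but never with the exponents $2$ and $4$. Indeed, for this type all slacks vanish by \eqref{eq:slack}, so every region is a constant disk of degree $3$ or a plain disk. Each strand between constant disks crosses $L/2$ arcs and joins labels that differ by $L/2$. These strands would form a bipartite cubic map with two faces, of lengths $4$ and $8$. Then two permutations of cycle type $(3,3)$ would have a product of type $(4,2)$. This is a known exception in the Hurwitz existence problem: an outer automorphism of $S_6$ would make a permutation of type $(4,2)$ a product of two $3$-cycles, which is impossible. We do not know whether the exponents can always be prescribed when $k\ge2$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ber} V. Bereznyuk, Powers with minimal commutator length in free products of groups, arXiv:2206.05795.
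\bibitem{BK} V. Yu. Bereznyuk and A. A. Klyachko, Commutator length of powers in free products of groups, \emph{Proc. Edinburgh Math. Soc.} 65 (2022), 102--119.
\bibitem{Cal} D. Calegari, \emph{scl}, MSJ Memoirs 20, Mathematical Society of Japan, 2009.
\bibitem{Ch} L. Chen, Spectral gap of scl in free products, \emph{Proc. Amer. Math. Soc.} 146 (2018), 3143--3151.
\bibitem{CH} L. Chen and N. Heuer, Spectral gap of scl in graphs of groups and $3$-manifolds, arXiv:1910.14146.
\bibitem{CFL} M. Clay, M. Forester and J. Louwsma, Stable commutator length in Baumslag--Solitar groups and quasimorphisms for tree actions, arXiv:1310.3861.
\bibitem{Cul} M. Culler, Using surfaces to solve equations in free groups, \emph{Topology} 20 (1981), 133--145.
\bibitem{DH} A. J. Duncan and J. Howie, The genus problem for one-relator products of locally indicable groups, \emph{Math. Z.} 208 (1991), 225--237.
\bibitem{EKS} A. L. Edmonds, R. S. Kulkarni and R. E. Stong, Realizability of branched coverings of surfaces, \emph{Trans. Amer. Math. Soc.} 282 (1984), 773--790.
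\bibitem{How} J. Howie, The solution of length three equations over groups, \emph{Proc. Edinburgh Math. Soc.} 26 (1983), 89--96.
\bibitem{IK} S. V. Ivanov and A. A. Klyachko, Quasiperiodic and mixed commutator factorizations in free products of groups, \emph{Bull. London Math. Soc.} 50 (2018), 832--844.
\bibitem{Str} J. Strietelmeier, Form of words in free products with scl $1/12$, arXiv:2611.29812.
\end{thebibliography}

\end{document}
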